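# A short proof of Xu's theorem on L-packets of GSp(2n) and GO(2n)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bin Xu proved that Arthur's tempered L-packets for quasisplit symplectic and even orthogonal groups lift, uniquely up to twist, to stable packets for the similitude groups, and that the lifts satisfy all twisted endoscopic character identities. We give a much shorter proof of the full theorem. It uses only cuspidal automorphic representations, and it computes no coefficient of the trace formula.

## 1. Introduction

Let $F$ be a local field of characteristic zero, $G$ a quasisplit symplectic or even special orthogonal group, and $\tilde G$ its connected similitude group. Each member of a packet of $G(F)$ constructed by Arthur [A13] occurs in a representation of $\tilde G(F)$ that is unique up to twist. The problem is to choose these twists coherently.

**Known results.** Xu solved the problem in [X18, Theorems 1.2 and 4.6], after preparatory work in [X16]. The archimedean packets go back to Langlands and Shelstad. As far as I know, Xu's is the only proof in general: the sequels [X21a, X21b] and recent applications [Ma, Tak] quote it.

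That proof is a simultaneous induction on the local theorem and three global theorems, including a stable multiplicity formula. It expands both sides of the stabilized twisted trace formula explicitly. It also needs a twisted local intertwining relation, Arthur's sign lemma, a multiplicity formula for $\tilde G$, an extension of Shin's Plancherel density theorem, and a separate treatment of sums of quadratic characters.

**What is new.** We prove the same local theorem without any of these steps. There are three simplifications.

1. *Only supports matter.* Once a transfer is known to be supported on one packet, restriction to $G(F)$ determines its coefficients.
2. *Repeated constituents can be globalized differently.* The global parameter is then discrete even when the local one is not, so the continuous spectrum and its intertwining operators never appear.
3. *The theorem is not needed at other places.* At the other bad places we restrict to $G$. Regularity of finitely many Satake parameters then suffices to control all twists.

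From [X18] I keep the global strategy, the use of independent determinants, the idea of controlling twists at auxiliary places, and the use of [A96] for uniqueness. Lemma 5 is a simple trace formula argument in the style of [Cl] and [A13, §6.2]. Lemma 7 is in the style of [LL].

No result proved in [X18] is used, and its auxiliary global theorems are not reproved. Like Xu's proof, ours rests on Arthur's classification and on the stabilized twisted trace formula [MW]. For the completion of these foundations, see [AGIKMS] and [HD].

## 2. The theorem

### Groups

A *classical group* is a product $G=\prod_jG_j$ of quasisplit groups $Sp(2n)$, $n\ge0$, and $SO(2n,\eta)$, $n\geq1$. Let $\eta_{G_j}$ be the discriminant character, which is trivial for a symplectic factor. Let $\tilde G_j$ be $GSp(2n)$ or $GSO(2n,\eta)$, with similitude character $\lambda$. For the trivial group this means $\mathbb G_m$, with $\lambda=\mathrm{id}$.

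Let $\tilde G\subset\prod_j\tilde G_j$ be the subgroup where all the similitude characters agree. Over a local or global field, $\lambda(\tilde G(F))$ consists of the elements that are norms from the extensions attached to all the $\eta_{G_j}$. Let $Z=\mathbb G_m$ denote the scalars. A character $\mu$ of $F^\times$, not necessarily unitary, is viewed as a character of $\tilde G(F)$ through $\lambda$.

Let $\Sigma$ be the group generated by the pinned outer automorphisms coming from the groups $O(2n)$. Write $[\pi]$ for the $\Sigma$-orbit, or *class*, of a representation. A bar denotes the average over $\Sigma$, and $\Theta_{[\pi]}=\overline{\Theta_\pi}$. Virtual characters have complex coefficients and are viewed as functions on the strongly regular set.

### Parameters and endoscopy

A parameter $\phi$, taken modulo $\Sigma$, is a family of orthogonal representations of $L_F$ on spaces $V_j$, with $\hat G_j=SO(V_j)$ and determinants $\eta_{G_j}$. Let $S_\phi$ be its centralizer in $\hat G$, and put $\mathcal S_\phi=\pi_0(S_\phi/Z(\hat G)^\Gamma)$. Define $S_\phi^\Sigma$ in the same way as $S_\phi$, but with $O(V_j)$ in place of $SO(V_j)$ when $\dim V_j$ is even.

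A semisimple $s\in S^\Sigma_\phi$ determines an element $\theta\in\Sigma$, a $\theta$-twisted endoscopic group $G'$, and a parameter $\phi'$ of $G'$. For one factor, let $\phi_\pm$ be the representations on the $\pm1$-eigenspaces $V_\pm$ of $s$, and put $\eta_\pm=\det\phi_\pm$. Then $G'$ is a product of general linear groups and of groups dual to $SO(V_\pm)$. On the latter, $\phi'$ is $\phi_\pm$, twisted by $\eta_\pm$ if $\dim V_\pm$ is odd. We use the standard embedding $\xi$, in which $W_F$ acts on $V_\pm$ through $\eta_\pm$, by $-1$ in odd dimension and by a reflection in even dimension.

The dual group of $\tilde G$ is a central extension of $\hat G$ by $\mathbb C^\times$; for one factor it is $GSpin(V)$. Taking preimages identifies the $\theta$-twisted data of $G$ with the $(\theta,\omega)$-twisted data $\tilde G'$ of $\tilde G$, where $\omega$ runs over the characters factoring through $\lambda$ [X16, Proposition 3.1]. The embedding $\xi$ lifts to an embedding $\tilde\xi$, uniquely up to a character of $W_F$ [La].

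In the Clifford algebra, a lift of $y=(y_+,y_-)\in O(V_+)\times O(V_-)$ conjugates the product of an orthonormal basis of $V_-$ into $\det(y_-)\det(y)^{\dim V_-}$ times itself. Since the $\eta_{G_j}$ are trivial on $\tilde G(F)$, the character attached to $s$ is therefore
$$\omega=\omega_s:=\det(\phi\text{ on the }(-1)\text{-eigenspace of }s).$$
This description of the data also holds over number fields. Put
$$E_\phi=\{\omega_s:s\in S_\phi^\Sigma\},\qquad E^0_\phi=\{\omega_s:s\in S_\phi\}.$$
Thus $E_\phi$ is the group of determinants of orthogonal summands of $\phi$. The subgroup $E_\phi^0$ comes from the summands that have even dimension in every $V_j$.

For a stable virtual character $D'$ of $G'$ or $\tilde G'$, let $\mathcal TD'$ be its transfer $f\mapsto D'(f')$. It is a function on the strongly $\theta$-regular set. We use the Whittaker normalization and the measures of [X16].

### Two facts needed for the statement

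**(A) Arthur's packets** [A13, Theorems 1.5.1, 2.2.1, 2.2.4]. The tempered classes of $G(F)$ are partitioned into finite sets $\Pi_\phi$, with $\phi$ bounded. These consist of discrete series when $\phi$ is discrete. There is an injection $[\pi]\mapsto\langle\cdot,\pi\rangle$ from $\Pi_\phi$ to the characters of $\mathcal S_\phi$. Its image contains $1$, and it is bijective for $p$-adic $F$. The sum $\Theta_\phi=\sum_{\Pi_\phi}\Theta_{[\pi]}$ is stable and compatible with parabolic induction, and
$$\overline{\mathcal T\Theta_{\phi'}}=\sum_{[\pi]\in\Pi_\phi}\overline{\Theta_{\pi,s}}.\tag{1}$$
Here $\Theta_{\pi,s}$ is the $\theta$-twisted character of $\pi$ in Arthur's normalization. It equals $\langle s,\pi\rangle\Theta_\pi$ if $\theta=1$. The terms on the right of (1) are linearly independent.

**(C) Clifford theory** ([AP]; [X16, Lemma 3.13, §6.1, Propositions 6.28, 6.29]). An irreducible representation $\tilde\pi$ of $\tilde G(F)$ restricts to the multiplicity-free sum of one $\tilde G(F)$-orbit of representations $\pi$ of $G(F)$. We say that $\tilde\pi$ *lies over* them. Every orbit occurs, and it determines $\tilde\pi$ up to twist. If $[\pi]\in\Pi_\phi$, the following hold.

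- For $g\in\tilde G(F)$ we have $[\pi^g]\in\Pi_\phi$, and $\langle s,\pi^g\rangle=\omega_s(g)\langle s,\pi\rangle$ for $s\in S_\phi$. The stabilizers of $\pi$ and of $[\pi]$ both equal the common kernel of $E^0_\phi$.
- We have $\tilde\pi\mu\cong\tilde\pi$ exactly when $\mu\in E^0_\phi$, and $[\tilde\pi\mu]=[\tilde\pi]$ exactly when $\mu\in E_\phi$.
- For $s\in S_\phi^\Sigma$ we have $\tilde\pi^\theta\cong\tilde\pi\omega_s$. The corresponding twisted character has a normalization $\Theta_{\tilde\pi,s}$ that restricts to $\sum_{\pi\subset\tilde\pi}\Theta_{\pi,s}$.

These facts concern one representation $\tilde\pi$ at a time. They say nothing about stability on $\tilde G(F)$.

**Definition.** A *packet over* $\phi$ is a set $P$ of classes $[\tilde\pi]$ with a common character on $Z(F)$, one over each $\tilde G(F)$-orbit in $\Pi_\phi$, such that $\Theta_P=\sum_P\Theta_{[\tilde\pi]}$ is stable. Put $\Theta_{P,s}=\sum_P\overline{\Theta_{\tilde\pi,s}}$.

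The condition on orbits is equivalent to $\Theta_P|_{G(F)}=\Theta_\phi$. On general linear factors of $\tilde G'$ we use the local Langlands correspondence.

**Theorem (Xu).** *Let $G$ be a classical group over a local field of characteristic zero, and let $\phi$ be a bounded parameter.*

1. *There is a packet over $\phi$.*
2. *It is unique up to twist by a character of $F^\times$.*
3. *For every semisimple $s\in S_\phi^\Sigma$ and every packet $P'$ over $\phi'$, there is a packet $P$ over $\phi$ with*
$$\overline{\mathcal T\Theta_{P'}}=\Theta_{P,s}.\tag{2}$$

This is [X18, Theorem 4.6], which contains [X18, Theorem 1.2]. Indeed, averaging over $\Sigma$ amounts to using $\Sigma$-invariant test functions. Xu also fixes the central character. If $G$ is a torus, packets are single classes and there is nothing to compare. Otherwise the centre of $\tilde G(F)$ is $Z(F)Z_G(F)$. A twist then achieves any permitted central character, and the quadratic twists that remain form Xu's group $X$. By (C), his disjoint union condition is our condition on orbits.

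We say that $P$ *matches* $s$ if (2) holds for some packet $P'$.

## 3. Other quoted results

### Transfer

We use the following formal properties [KS; MW, Chapter I].

- **(T1)** Transfer commutes with restriction from $\tilde G$ to $G$, and from $\prod\tilde G_j$ to $\tilde G$, because the transfer factors do [X16, Lemma 3.8].
- **(T2)** We have $\mathcal T(\mu D')=\mu\,\mathcal TD'$. Changing $\tilde\xi$ multiplies $\mathcal T$ by a character $\mu$.
- **(T3)** Transfer commutes with parabolic induction.
- **(T4)** We have $\overline{\mathcal TD'}=\overline{\mathcal T\overline{D'}}$, where the inner bar refers to the group $\Sigma'$ of $G'$. In the unramified case, $\tilde\xi$ sends $\Sigma'$-conjugate Satake parameters to $\Sigma$-conjugate ones.

To check (T4), let $r$ be the reflection of an even-dimensional $V_\pm$ used in $\xi$. Conjugation by $r$ induces a generator $\sigma'$ of $\Sigma'$. On the dual group of $\tilde G$ it induces an element of $\Sigma$, up to an inner automorphism. By the Clifford algebra formula, it multiplies $\tilde\xi|_{W_F}$ by $\eta_\mp$, which is trivial on $\tilde G'(F)$. This proves the claim about Satake parameters. By transport of structure it also gives $\overline{\mathcal T(D'^{\sigma'})}=\epsilon\,\overline{\mathcal TD'}$ for a constant $\epsilon$. Restricting to $G$ and using (1) shows that $\epsilon=1$.

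### Elliptic characters

**(E)** Let $M$ be a connected reductive $p$-adic group. Let $D_{\rm ell}(M)$ be the span of the twists of Arthur's elliptic tempered virtual characters. It contains the essentially square-integrable characters. Its elements are determined by their values on the elliptic set [A93, §6]. Transfer from an elliptic endoscopic group $M'$ maps stable elements of $D_{\rm ell}(M')$ into $D_{\rm ell}(M)$ [A96, Theorems 6.1, 6.2].

### The discrete spectrum of $G$

Let $G$ be classical over a number field $k$. A *generic parameter* $\Phi$ assigns to each factor $G_j$ a sum $\boxplus_{i\in I_j}\Phi_i$ of distinct orthogonal cuspidal representations of groups $GL(N_i)$, of total degree $\dim V_j$. Their central characters $\eta_i$ have product $\eta_{G_j}$.

Put $I=\bigsqcup I_j$. For $J\subset I$, put $\eta_J=\prod_{i\in J}\eta_i$, and let $s_J$ act by $-1$ on the constituents in $J$ and by $1$ on the others. Call $J$ *even* if $\sum_{i\in J\cap I_j}N_i$ is even for all $j$. Put
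$$E_\Phi=\{\eta_J:J\subset I\},\qquad E^0_\Phi=\{\eta_J:J\text{ even}\}.$$

**(G)** [A13, Theorem 1.5.2]. Each discrete automorphic representation of $G$ has a parameter $\psi$, given by an isobaric representation for each factor. Its local components lie in packets $\Pi_{\psi_v}$.

- If $\psi$ is not generic, its Satake parameter at each unramified $v$ has two eigenvalues with ratio $q_v$.
- Where $G$ is unramified, $\Pi_{\psi_v}$ has a spherical member exactly when $\psi_v$ is unramified. That member is unique, has trivial pairing, and has the Satake parameter of $\psi_v$. This follows from the twisted fundamental lemma; see [Tai, Lemma 4.1.1].
- For generic $\Phi$, a class $\otimes_v[\pi_v]\in\otimes'_v\Pi_{\Phi_v}$ occurs exactly when $\prod_v\langle s_J,\pi_v\rangle=1$ for all even $J$. For one factor, its total multiplicity is $2$ if $G$ is orthogonal and all $N_i$ are even, and is $1$ otherwise.

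The parameter $\Phi_v$ is *almost tempered*: it equals $\tau\oplus\phi_0\oplus\tau^\vee$, with $\phi_0$ bounded and the exponents of $\tau$ in $(0,\frac12)$. Its packet consists of the representations induced from $\tau\otimes\Pi_{\phi_0}$. We meet unbounded $\Phi_v$ only at $p$-adic and complex places. There these representations are irreducible, by [Mœ, Proposition 5.1] and by the usual criterion for complex principal series. So (1) and (C) extend to $\Phi_v$ by the Langlands classification.

### The stabilized trace formula

**(S)** [MW, Chapter X]. Fix a sufficiently large finite set $S$ of places. Let $c=(c_v)_{v\notin S}$ be a family of Satake parameters for $\tilde G$. Let $I_c^{\theta,\omega}$ be the part of the discrete twisted trace formula with these Hecke eigenvalues, viewed as a distribution on $\tilde G(k_S)$. It is the twisted trace on the $c$-part of the discrete spectrum, plus terms that vanish unless $c$ comes from a proper Levi subgroup. Then
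$$I_c^{\theta,\omega}=\sum_{\tilde G'}\iota(\tilde G')\sum_{\tilde\xi(c')=c}\mathcal T\,SI^{\tilde G'}_{c'},\qquad\iota(\tilde G')\ne0.\tag{3}$$
The sum is over the elliptic data unramified outside $S$. The distributions $SI$ are stable. They are defined inductively by the untwisted case of (3), in which $\iota(\tilde G)=1$ and we write $I_c$ for the left side.

One also fixes an infinitesimal character in (3). By (G), $c$ leaves only finitely many possibilities, and we sum over them. Twisting by powers of $|\lambda|$ allows arbitrary central characters. Any character of the compact group $\prod_{v\notin S}\mathcal O_v^\times$ extends to an idele class character, so we may take each $\tilde\xi$ unramified outside $S$.

## 4. Local lemmas

**Lemma 1.** *Let $P$ and $P'$ be packets over $\phi$ and $\phi'$. If $\overline{\mathcal T\Theta_{P'}}$ is a linear combination of the $\overline{\Theta_{\tilde\pi,s}}$ with $[\tilde\pi]\in P$, then (2) holds.*

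*Proof.* Restrict to $G(F)$. By (T1), the transfer becomes the sum (1). By (C), the $\overline{\Theta_{\tilde\pi,s}}$ become its partial sums over the distinct orbits. These are linearly independent, so every coefficient is $1$. ∎

Suppose that $\phi=\tau\oplus\phi_0\oplus\tau^\vee$, with $\tau$ isotropic. Decomposing $\tau$ into irreducibles gives a Levi subgroup $L\times\tilde G_0$ and an essentially square-integrable representation of $L$. Write $\tau\rtimes D_0$ for the induced virtual character.

Let $P_0$ be a packet over $\phi_0$. Then $\overline{\tau\rtimes\Theta_{P_0}}$ is stable, is a nonnegative integral combination of the $\Theta_{[\tilde\pi]}$, and restricts to $\Theta_\phi$. It therefore defines a packet $\tau\rtimes P_0$ over $\phi$.

Call the decomposition *adapted* to $s$ if $s$ preserves it and is scalar on each chosen summand of $\tau$. Let $s_0$ be the restriction of $s$ to $\phi_0$, and let $\tau'$ be the part of $\phi'$ corresponding to $\tau$. Then (T2) and (T3) give, for some character $\mu$,
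$$\mathcal T(\tau'\rtimes D_0')=\mu\cdot(\tau\rtimes\mathcal TD_0').\tag{4}$$

**Lemma 2.**

(a) *For a decomposition adapted to $s$, if $P_0$ matches $s_0$, then $\tau\rtimes P_0$ matches $s$.*

(b) *Packets $P_j$ for the groups $\tilde G_j$ restrict to a packet $P$ for $\tilde G$. If each $P_j$ matches $s_j$, then $P$ matches $(s_j)$.*

*Proof.* (a) By (4) and (T4), there is a packet $P'$ with $\overline{\mathcal T\Theta_{P'}}=\overline{\tau\rtimes\Theta_{P_0,s_0}}$. An induced twisted character is a combination of twisted characters of constituents of the induced representation. Apply Lemma 1.

(b) The restriction of $\bigotimes\Theta_{P_j}$ is stable, has nonnegative integral coefficients, and restricts further to $\Theta_\phi$. So it defines a packet $P$. Define $P'$ in the same way. By (T1), $\overline{\mathcal T\Theta_{P'}}$ is the restriction of $\bigotimes\Theta_{P_j,s_j}$. Apply Lemma 1. ∎

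**Lemma 3.** *Let $F$ be $p$-adic, and let $H$ be $G$ or $\tilde G$. There is a space $U(H)$ of virtual characters, preserved by $\Sigma$ and by twists, that contains no nonzero stable element and has the following property.*

*Let $s\in S_\phi$ be an involution with nontrivial image in $\mathcal S_\phi$. If $H=\tilde G$, assume that $\omega_s$ is trivial on $\tilde G(F)$. Take an adapted decomposition with $\tau$ maximal. Then $\phi_0'$ is discrete, and $\mathcal T(\tau'\rtimes D_0')\in U(H)$ for every stable combination $D_0'$ of essentially square-integrable characters.*

*Proof.* Let $U(H)$ consist of the sums $\sum_M\operatorname{Ind}_M^Hd_M$, where $d_M\in D_{\rm ell}(M)$ sums to zero over the conjugacy classes in each elliptic stable class of $M$. We may take the Levi subgroups $M$ pairwise nonconjugate, and each $d_M$ invariant under the normalizer of $M$.

Suppose that such a sum is stable and nonzero. Take $M$ maximal with $d_M\neq0$. On the elliptic set of $M$, the induced character formula expresses the sum as $d_M$ times a nowhere vanishing stable factor. So $d_M$ is stable there, and hence zero there. This contradicts (E).

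Maximality of $\tau$ means that, in each factor, both eigenspaces of $s_0$ are multiplicity-free sums of irreducible orthogonal representations. So $\phi_0'$ is discrete and its endoscopic datum is elliptic. The datum is proper, since otherwise $s\in Z(\hat G)^\Gamma S_\phi^0$.

By (E), $\mathcal TD_0'$ lies in $D_{\rm ell}$. Within an elliptic stable class, the transfer factor of a proper datum varies by a nontrivial character $\kappa$ of the group parametrizing the conjugacy classes. So $\mathcal TD_0'$ sums to zero over that class. Now use (4). ∎

**Lemma 4.** *Let $\phi$ be bounded, or almost tempered with $F\ne\mathbb R$. Every stable combination of the $\Theta_{[\pi]}$, $[\pi]\in\Pi_\phi$, is a multiple of $\Theta_\phi$.*

*Proof.* Over $\mathbb C$ the packet is a single class. Over $\mathbb R$ this is Shelstad's result [Sh, §5]. In the $p$-adic case, the sums $\sum_{[\pi]}\langle x,\pi\rangle\Theta_{[\pi]}$, for $x\in\mathcal S_\phi$, form a basis of the span. Each $x\neq1$ is represented by an involution. By (1), (T4) and Lemma 3, the corresponding sum lies in $U(G)$. ∎

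## 5. Rigid global parameters

Choose a number field $k$ with a place $u$ such that $k_u=F$ and all other archimedean places are complex. For $p$-adic $F$, start with any number field having $F$ as a completion, and adjoin the square root of a negative integer that is a square in $\mathbb Q_p$.

Let $S$ be a sufficiently large finite set of places containing $u$ and the archimedean places. Let $Y$ be the finite group of quadratic idele class characters unramified outside $S$. By Chebotarev's theorem, there is a finite set $Q$ of places outside $S$ such that every homomorphism $Y\to\{\pm1\}$ is evaluation at $\mathrm{Fr}_v$ for some $v\in Q$.

**Definition.** A generic parameter $\Phi$, unramified outside $S$, is *rigid* if:

- **(R1)** $\eta_J=1$ only when $J$ is a union of blocks $I_j$ belonging to symplectic factors;
- **(R2)** for $v\in Q$, each $\Phi_{i,v}$ has $N_i$ distinct Satake eigenvalues.

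Condition (R1) says that $\dim_{\mathbb F_2}E_\Phi$ has its largest possible value, namely $|I|$ minus the number of symplectic factors.

**Lemma 5.** *Let $G$ have one factor, and let $\phi=\bigoplus_i\phi_i$ with each $\phi_i$ irreducible and orthogonal, repetitions allowed. For suitable $S$, there are a form of $G$ over $k$ and a rigid $\Phi$ with $\Phi_{i,u}=\phi_i$.*

*Proof.* By weak approximation, choose quadratic characters $\eta_i$ with $\eta_{i,u}=\det\phi_i$ that are independent, apart from the relation $\prod\eta_i=1$ in the symplectic case. Let $S$ contain their ramification and three further finite places $w_1,w_2,w_3$. Then choose $Q$.

Fix $i$ and put $N=N_i$. If $N=1$, take $\Phi_i=\eta_i$. If $N>1$ is odd, twisting by $\eta_i$ reduces us to trivial determinant, and we put $H=Sp(N-1)$. If $N$ is even, put $H=SO(N,\eta_i)$. Let $\sigma$ be a discrete series representation of $H(F)$ with parameter $\phi_i$. Choose $f=\otimes f_v$ on $H(\mathbb A)$ as follows.

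- At $u$, take a pseudo-coefficient of $\sigma$.
- At $w_1$ and $w_2$, take an Euler–Poincaré function and a supercusp form, both nonzero at $1$. If $N=2$, then $H$ is an anisotropic torus, and any functions nonzero at $1$ will do.
- At $w_3$, take the characteristic function of a small compact open subgroup.
- At the other places of $S$, take any function nonzero at $1$.
- At $v\in Q$, take the spherical function with Satake transform
$$\prod_{a\ne b}(1-t_a/t_b)(1-q_vt_a/t_b),$$
where $t_1,\dots,t_N$ are the eigenvalues in the standard representation. On the tempered spherical dual this is nonnegative and not identically zero. So $f_v(1)>0$ by the Plancherel formula.
- Elsewhere, take the unit of the spherical Hecke algebra.

The simple trace formula [A88, §7; Ko, §2] expresses the trace of $f$ on the discrete spectrum as a sum of orbital integrals over elliptic semisimple rational classes. The identity class has a positive coefficient. The contributing characteristic polynomials lie in a finite set, and after shrinking the subgroup at $w_3$ only the identity remains. Since $f(1)\ne0$, some discrete automorphic $\pi$ has $\operatorname{tr}\pi(f)\neq0$.

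By (G), the parameter of $\pi$ is unramified outside $S$. The functions at $Q$ force it to be generic and to have distinct eigenvalues there. Hence $\pi_u$ is either tempered or properly induced, and $\operatorname{tr}\pi_u(f_u)\ne0$ forces $\pi_u\cong\sigma$. The parameter therefore localizes to the irreducible $\phi_i$, so it is cuspidal. Take it as $\Phi_i$.

The $\Phi_i$ are distinct. Their central characters differ, except in the symplectic case with two constituents, where their degrees have different parity. ∎

**Lemma 6.** *Let $\Phi$ be rigid and let $\mu$ be an idele class character. If $\mu_v\in E_{\Phi_v}$ for all $v\notin S$, then $\mu\in E_\Phi$. The same holds with $E^0$ in place of $E$.*

*Proof.* Let $v\in Q$. By (R2) and self-duality, if $N_i$ is odd, the only eigenvalue of $\Phi_{i,v}$ in $\{\pm1\}$ is $\eta_i(\mathrm{Fr}_v)$. If $N_i$ is even and $\eta_i(\mathrm{Fr}_v)=1$, neither $1$ nor $-1$ is an eigenvalue.

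The hypothesis gives $\mu\in Y$. If $\mathrm{Fr}_v$ kills $E_\Phi$, then $-1$ is not an eigenvalue of $\Phi_v$. So $E_{\Phi_v}=1$ and $\mu(\mathrm{Fr}_v)=1$. Thus every character of $Y/E_\Phi$ kills $\mu$, and $\mu=\eta_J$ for some $J$.

Now assume that $\mu_v\in E^0_{\Phi_v}$ for all $v\notin S$. In a symplectic block, we can make $J$ even by taking the complement. For an orthogonal block $I_j$, (R1) provides $v\in Q$ with $\eta_i(\mathrm{Fr}_v)=(-1)^{N_i}$ for $i\in I_j$ and $\eta_i(\mathrm{Fr}_v)=1$ otherwise. At $v$, the block $I_j$ has no eigenvalue $1$, and the other blocks have no eigenvalue $-1$. Hence $E^0_{\Phi_v}=1$. So
$$1=\mu(\mathrm{Fr}_v)=(-1)^{\sum_{i\in J\cap I_j}N_i},$$
and $J$ is even. ∎

By (C), we obtain the following consequence.

**(∗)** Suppose that, for all $v\notin S$, $c_v$ lifts the Satake parameter of $\Phi_v$ and $c_v\mu_v$ is $\Sigma$-conjugate to $c_v$. Then $\mu\in E_\Phi$, and in particular $\mu_u\in E_{\Phi_u}$.

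## 6. Automorphic representations over a rigid parameter

In this section $G$ is classical over $k$, $\Phi$ is rigid, and $\phi=\Phi_u$ is bounded. A family $c$ *lies over* $\Phi$ if it lifts the Satake parameters of $\Phi$ almost everywhere. For such $c$, let $\mathcal A_c$ be the finite multiset of discrete automorphic representations of $\tilde G$ that are spherical outside $S$ with parameters $c$. Let $\mathcal A$ be the union of the $\mathcal A_c$.

The constituents in each block of $\Phi$ are distinct and self-dual. By the Jacquet–Shalika theorem [JS], no such $c$ comes from an automorphic representation of a proper Levi subgroup. So the Levi terms in $I^{\theta,\omega}_c$ vanish, and all discrete automorphic representations of $G$ or $\tilde G$ attached to $\Phi$ are cuspidal.

Restricting cusp forms to $G(\mathbb A)$ shows that every $\tilde\pi\in\mathcal A$ lies over $\Pi_{\Phi_v}$ at each place $v$. Outside $S$ it lies over the spherical member.

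The set $\mathcal A$ is nonempty. Indeed, by (G), the class with trivial pairing at every place is automorphic. Every cuspidal representation of $G$ occurs in the restriction of one of $\tilde G$ [LS, Theorem 1.1.1]. Outside $S$, the components of this lift are twists of spherical representations. Twisting by an idele class character with suitable restriction to $\prod_{v\notin S}\mathcal O_v^\times$ makes them spherical.

**Lemma 7.** *If $\tilde\pi_1,\tilde\pi_2\in\mathcal A$ lie over the same orbit in $\Pi_{\Phi_v}$ for every $v\in S$, then $\tilde\pi_2\cong\tilde\pi_1^\sigma\mu$ for some $\sigma\in\Sigma$ and some idele class character $\mu$ unramified outside $S$.*

*Proof.* First, the $\Phi$-part of the discrete spectrum of $G$ is multiplicity free, and $\Sigma$ is transitive on its constituents in each class $\otimes_v[\pi_v]$. By (G), we need only consider one orthogonal factor with all $N_i$ even. Take $v\in Q$ whose Frobenius kills $Y$. Then $\Phi_v$ has no eigenvalue $\pm1$, so its packet is one spherical class, whose members are not fixed by $\Sigma$. The two constituents in a global class are therefore nonisomorphic and exchanged by $\Sigma$.

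Let $B\subset\lambda(\tilde G(\mathbb A))$ be the group of ideles killed by $E^0_{\Phi_v}$ at every $v$. It is open in $\mathbb A^\times$. By (C), $\lambda^{-1}(B)$ fixes the isomorphism class of each constituent. By Lemma 6, every character of $\mathbb A^\times/k^\times B$ lies in $E^0_\Phi$.

Restriction of functions, followed by a projection, gives nonzero $G(\mathbb A)$-maps $r_i:\tilde\pi_i\to W_i$ on smooth vectors, where each $W_i$ is an irreducible space of cusp forms. By hypothesis, $W_2$ and $W_1^g$ have the same class for some $g\in\tilde G(\mathbb A)$. Both $W_i$ are automorphic, so (G) and (C) show that $E^0_\Phi$ kills $\lambda(g)$. Hence $\lambda(g)\in k^\times B$.

The Hasse norm theorem gives $k^\times\cap\lambda(\tilde G(\mathbb A))=\lambda(\tilde G(k))$, so we may take $g\in\tilde G(k)$. The space of restrictions of forms in $\tilde\pi_1$ is preserved by $\tilde G(k)$-conjugation. After changing $W_1$ and replacing $\tilde\pi_1$ by some $\tilde\pi_1^\sigma$, we may thus assume that $W_1=W_2=W$.

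By (C), $\tilde\pi_2\cong\tilde\pi_1\chi$ for a character $\chi$ of $\mathbb A^\times$ unramified outside $S$. Identify the two spaces. Restriction is multiplicity free, so $r_1$ and $r_2$ are proportional.

Let $a\in k^\times\cap B$, and write $a=\lambda(\gamma)$ with $\gamma\in\tilde G(k)$. Conjugation by $\gamma$ preserves $W$, by multiplicity one. Automorphic forms satisfy $\varphi(x\gamma)=\varphi(\gamma^{-1}x\gamma)$, so each $r_i$ intertwines $\tilde\pi_i(\gamma)$ with this same operator on $W$. Therefore $\chi(a)=1$.

It follows that $\chi|_B$ extends to an idele class character $\mu$, which is unramified outside $S$. Each $\mu_v\chi_v^{-1}$ lies in $E^0_{\Phi_v}$, so $\tilde\pi_1\chi\cong\tilde\pi_1\mu$. ∎

**Lemma 8.** *Let $c$ lie over $\Phi$.*

(a) *The character $I_c=\sum_{\tilde\pi\in\mathcal A_c}\Theta_{\tilde\pi_S}$ equals $SI_c$, and hence is stable.*

(b) *Let $G$ have one factor, and let $J\subset I$, with $J$ even if $G$ is symplectic. Let $\theta,\omega,G',\Phi'$ be attached to $s_J$. Then $\Phi'$ is rigid, and*
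$$I_c^{\theta,\omega}=\iota(\tilde G')\sum_{c'}\mathcal TI^{\tilde G'}_{c'},\tag{5}$$
*where $c'$ runs over the families over $\Phi'$ with $\tilde\xi(c')=c$.*

*Proof.* Suppose that a term $SI_{c'}$ in (3) is nonzero. By the inductive definition of $SI$, the family $c'$ comes from a discrete automorphic representation of a Levi subgroup of an iterated endoscopic group. The embeddings involve only direct sums and quadratic twists. So, by (G), the standard image of $c'$ in each classical factor is the family of an isobaric representation.

By [JS], these isobaric representations partition the constituents of $\Phi$, after the prescribed quadratic twists. Thus the datum is attached to some $s_K$, and $c'$ lies over the corresponding parameter.

The character of this datum is $\eta_K$. The idele class characters trivial on $\lambda(\tilde G(\mathbb A))$ are generated by the $\eta_{G_j}$, by Chebotarev's theorem. If $\eta_K$ and $\eta_J$ agree on $\tilde G(\mathbb A)$, then (R1) shows that $K$ and $J$ differ by whole blocks. They therefore give the same datum. Taking $J=\emptyset$ proves (a).

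In (b), only $\tilde G'$ contributes. For this fixed datum, $K$ has the same determinant and total degree as $J$. So $K=J$ by (R1), and $c'$ lies over $\Phi'$.

Condition (R2) passes to $\Phi'$. If $\theta=1$, then $E_{\Phi'}=E_\Phi$ and the number of symplectic factors is unchanged. If $\theta\ne1$, that number rises by two, and $E_\Phi$ is generated by $E_{\Phi'}$, $\eta_+$ and $\eta_-$. So (R1) also passes to $\Phi'$. Applying (a) to $\Phi'$ gives (5). ∎

Put $S'=S\setminus\{u\}$. For a function $D$ on the regular set of $\tilde G(k_S)$, let $D^\flat$ be obtained by averaging over $\Sigma$ at each place and restricting to $\tilde G(F)\times G(k_{S'})$.

**Proposition 9.** *If $\mathcal A_c\neq\emptyset$, the classes of the $u$-components of its members form a packet $P_c$ over $\phi$, and*
$$I_c^\flat=n_c\,\Theta_{P_c}\otimes\bigotimes_{v\in S'}\Theta_{\Phi_v},\qquad n_c>0.\tag{6}$$
*If also $\mathcal A_{c_1}\ne\emptyset$, then $c_1=c^\sigma\mu$ and $P_{c_1}=P_c\,\mu_u$, for some $\sigma\in\Sigma$ and some idele class character $\mu$.*

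*Proof.* Expand $I_c^\flat$ in the products $\Theta_{[\tilde\pi]}\otimes\bigotimes_{v\in S'}\Theta_{[\pi_v]}$. By (C), the coefficient counts the members of $\mathcal A_c$ that belong to $[\tilde\pi]$ at $u$ and lie over $[\pi_v]$ at each $v\in S'$.

By Lemma 8(a), $I_c^\flat$ is stable in each variable. By Lemma 4, the coefficient is therefore independent of the $[\pi_v]\in\Pi_{\Phi_v}$. Call it $n[\tilde\pi]$. The nonzero sum $D=\sum n[\tilde\pi]\Theta_{[\tilde\pi]}$ is stable. By Lemma 4 again, $D|_{G(F)}=n_c\Theta_\phi$ with $n_c>0$. In particular, $\mathcal A_c$ has a member over any prescribed orbits at the places of $S$.

Suppose that two classes with positive coefficient lie over the same orbit in $\Pi_\phi$. The coefficients do not depend on the $[\pi_v]$, so these classes come from members $\tilde\pi_1,\tilde\pi_2\in\mathcal A_c$ lying over the same orbits throughout $S$. Lemma 7 gives $\tilde\pi_2\cong\tilde\pi_1^\sigma\mu$, whence $c=c^\sigma\mu$. By (∗), $\mu_u\in E_\phi$, so the two classes coincide.

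Thus exactly one class occurs over each orbit, with coefficient $n_c$. These classes have a common character on $Z(F)$, because $c$ determines the character of $Z(\mathbb A)$. This proves that $P_c$ is a packet and that (6) holds.

For the last assertion, apply Lemma 7 to members of $\mathcal A_c$ and $\mathcal A_{c_1}$ lying over the same orbits. ∎

**Proposition 10.** *If $G$ has one factor, each packet $P_c$ matches every $s_J\in S_\phi^\Sigma$.*

*Proof.* The $P_c$ are twists of one another. By (T2), it suffices to find one that matches a given $s=s_J$.

Apply Proposition 9 to the rigid parameter $\Phi'$. Choose a family $c'_0$ that occurs for it, and put $P'=P_{c_0'}$ and $c=\tilde\xi(c_0')$. Any family contributing to (5) has the form $c'=(c_0')^{\sigma'}\mu$, with $P_{c'}=P'\mu_u$. Since $\tilde\xi(c')=c$, (T4) and (∗) give $\mu_u\in E_\phi$.

Put $D=\mathcal T\Theta_{P'}$. We claim that multiplication by $E_\phi$ fixes $\overline D$. The subgroup $E_{\phi'}$ fixes $P'$, and it is all of $E_\phi$ if $\theta=1$. If $\theta\ne1$, the further generators are $\omega$ and $\eta_G$, and $\eta_G$ is trivial on $\tilde G(F)$. Setting $g=\delta$ in the equivariance relation
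$$D(g^{-1}\delta\,\theta(g))=\omega(g)D(\delta)$$
gives $D\circ\theta=\omega D$. So $\overline D=\frac12(1+\omega)D$, which proves the claim.

Now (5), (6), (T1) and (T4) give
$$(I_c^{\theta,\omega})^\flat=\iota(\tilde G')\Big(\sum_{c'}n_{c'}\Big)\;\overline D\otimes\bigotimes_{v\in S'}\overline{\mathcal T\Theta_{\Phi'_v}}.$$
The constant is nonzero, whatever the normalization of the local transfer factors. Every tensor factor is nonzero by (1). Hence $\mathcal A_c\ne\emptyset$.

The left side comes from a twisted trace on $\mathcal A_c$. In the variable at $u$, it is therefore a combination of the $\overline{\Theta_{\tilde\pi,s}}$ with $[\tilde\pi]\in P_c$. The same is then true of $\overline D$, and Lemma 1 finishes the proof. ∎

## 7. Proof of the theorem

**Step 1: there is a packet over $\phi$ that matches every involution in $S_\phi^\Sigma$.**

Suppose first that $G$ has one factor and that all irreducible constituents of $\phi$ are orthogonal. Every involution is $S_\phi^0$-conjugate to some $s_J$, so Lemma 5 and Propositions 9 and 10 give the claim. Lemma 2(b) extends it to products.

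In general, write $\phi=\tau\oplus\phi_0\oplus\tau^\vee$, where $\phi_0$ is the sum of the irreducible orthogonal constituents. The other constituents contribute symplectic and general linear groups to the centralizer. So every involution has an $S_\phi^0$-conjugate to which this decomposition is adapted. Apply Lemma 2(a). In particular, part 1 holds.

**Step 2: uniqueness.**

Let $F$ be archimedean. After a twist, two packets have the same character on $Z(F)$. If $E_\phi$ contains all quadratic characters, there is only one class with this character over each orbit, so the packets coincide. Otherwise $F=\mathbb R$ and $E_\phi=1$. The only irreducible orthogonal representation of $W_{\mathbb R}$ with trivial determinant is the trivial one. So $\mathcal S_\phi=1$, packets are single classes, and (C) applies.

Let $F$ be $p$-adic, and argue by induction on $\dim G$. Take $P$ as in Step 1. Let $\tilde{\mathcal S}\subset\mathcal S_\phi$ be the subgroup of those $x$ for which $\omega_x$ is trivial on $\tilde G(F)$. By (A) and (C), the orbits in $\Pi_\phi$ correspond to the characters of $\tilde{\mathcal S}$. By Fourier inversion, the functions
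$$\mu\,\Theta_{P,x}=\mu\sum_{[\tilde\pi]\in P}\langle x,\pi\rangle\Theta_{[\tilde\pi]}\qquad(x\in\tilde{\mathcal S},\ \mu\text{ arbitrary})$$
span the characters of all classes lying over $\Pi_\phi$.

Represent $x\ne1$ by an involution $s$. By Step 1, $\Theta_{P,x}=\overline{\mathcal T\Theta_{P'}}$ for some packet $P'$. Since $\dim G'<\dim G$, the induction hypothesis shows that $P'$ is a twist of $\tau'\rtimes P_0'$, where $P_0'$ is a packet over the discrete parameter $\phi_0'$ of Lemma 3. That lemma and (T4) give $\Theta_{P,x}\in U(\tilde G)$.

Let $P_1$ be any packet over $\phi$. Then $\Theta_{P_1}$ is a combination of twists of $\Theta_P$, plus an element of $U(\tilde G)$. The latter element is stable, and hence zero. Distinct twists of $P$ are disjoint by (C), so $P_1$ is a union of such twists. It has only one class over each orbit, so it is a single twist. This proves part 2.

**Step 3: arbitrary $s$.**

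From each pair $\{t,t^{-1}\}$ of eigenvalues of $s$ other than $\pm1$, choose one. Let $\tau$ be the representation on the sum of the chosen eigenspaces. This gives an adapted decomposition with $s_0^2=1$. By Step 1 and Lemma 2(a), identity (2) holds for some pair $(P,P')$. By Step 2, every packet over $\phi'$ has the form $P'\mu$. By (T2), identity (2) also holds for $(P\mu,P'\mu)$. This proves part 3. ∎
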